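\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\title{\LARGE \bf A Single Linear Hash for Distributed Source Coding:
A Short Proof of the Krithivasan--Pradhan Inner Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Correlated Gaussian sources are compressed separately, and a decoder
must reproduce a linear function $Z$ of them with mean-square error
$D$. Krithivasan and Pradhan showed with nested lattices that, for
two sources, all rates with $2^{-2R_1}+2^{-2R_2}\le D/\sigma_Z^2$
are achievable, and they extended the bound to $K$ sources. We give
a short proof of both theorems in full. Each encoder finds the grid
point near its observation that has the smallest value under a
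common random linear hash, and sends that value to finite precision.
The decoder adds the values and inverts the hash on a ball. One
union bound shows that the quantization errors may be treated as
independent of the sources, of each other and of the hash. The proof
needs no good lattices, finite fields or information measures.
\end{abstract}

\section{Introduction}

Distributed source coding, which began with the work of Slepian and
Wolf \cite{sw}, asks what rates separate encoders need in order to
describe correlated sources to one decoder. The standard method for
lossy problems, due to Berger and Tung \cite{berger,tung}, quantizes
each source and bins the results independently. K\"orner and Marton
\cite{km} found that a decoder which wants only the modulo-two sum
of two binary sources can be served at lower rates if both encoders
apply the same linear map. Krithivasan and Pradhan \cite{kp} carried
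this idea over to linear functions of Gaussian sources under squared
error. Their inner bound improves on the Berger--Tung based bound
for certain parameters. Wagner \cite{wagner} later improved the
scheme and gave outer bounds.

We know of three routes to bounds of this kind. (a) The proof in
\cite{kp} uses nested lattices that are good for both quantization
and channel coding. It draws on \cite{zf,zse,ez,elz,kpnested} for
their existence and for the near-Gaussian behavior of their
quantization noise. (b) Ordentlich and Erez \cite{oe} gave a much
more elementary construction of such lattices, and replaced
near-Gaussianity by concentration of the norm. They applied these
results to distributed compression in \cite{ifsc}. Inserting their
results into the scheme of \cite{kp} gives the simplest earlier
proof known to us. (c) One can prove a finite-alphabet theorem with
nested linear codes and joint typicality \cite{kpgroup,lim}, and
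then pass to continuous sources by discretization
\cite{sp,pastore}. Each route first develops a general theory, which
contains most of the work.

In this paper we prove Theorems 3.1 and 4.1 of \cite{kp} directly.
The deepest probabilistic facts we use are Chebyshev's inequality
and the weak law of large numbers. There are two simplifications.
First, one random homomorphism from a grid to $\R/\mathbb{Z}$ does
both the quantization and the binning, for all the encoders. Second,
a short comparison inequality, Lemma \ref{lem:hash}(b), removes the
dependence between the code and the quantization errors. It is then
unnecessary to select a good code before analyzing the scheme.

Several ingredients are borrowed. The common linear map comes from
\cite{km}. The test channels, the final linear estimate and the
successive decoding of partial sums come from \cite{kp}. Averaging
over a random linear map, counting grid points by volume, and using
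a second moment for covering and a union bound for packing are
standard; see \cite{loeliger} and especially \cite{oe}. Our hash is
a continuous version of the linear hashing of Carter and Wegman
\cite{cw}. Choosing the candidate with the smallest random label is
the rule of MinHash \cite{broder} and of the Poisson functional
representation \cite{le,la}. Bounding the law of the noise by a
multiple of a simpler law also occurs in \cite{ez}. To our knowledge
the combination used here is new.

Section \ref{sec:prelim} introduces the quantizer. Section
\ref{sec:two} proves the theorem for two sources, and Section
\ref{sec:K} the theorem for $K$ sources. Section \ref{sec:compare}
compares the proof with the earlier ones, and Section
\ref{sec:conclusion} concludes.

We use the following notation. The sources $X_1,\dots,X_K$ are
jointly Gaussian and, without loss of generality, have mean zero.
The desired function is $Z=\sum_i c_iX_i$. A superscript $n$ denotes
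a block of $n$ independent copies. Linear forms act on blocks
coordinate by coordinate. The inner product and norm on $\R^n$ are
\emph{normalized}:
\[
\langle x,y\rangle=\frac1n\sum_{t=1}^n x_ty_t,\qquad
\|x\|^2=\langle x,x\rangle .
\]
Logarithms are to base $2$, and residues modulo $1$ lie in $[0,1)$.
We write ``w.h.p.'' for ``with probability tending to $1$ as
$n\to\infty$''.

\section{Preliminaries on grids and linear hashing}\label{sec:prelim}

\subsection{Grid Points in a Ball}

Let $G=\frac1n\mathbb{Z}^n$. For $x\in\R^n$, let $[x]\in G$ be
obtained by rounding each coordinate down, so that
$\|x-[x]\|\le 1/n$. For $q>0$ put
\[
B(q)=\{v\in G:\|v\|^2\le q\}.
\]
The set $\{x:[x]\in B(q)\}$ has volume $n^{-n}|B(q)|$ and lies
between the balls of radii $\sqrt q-1/n$ and $\sqrt q+1/n$. The
volume of a ball is proportional to the $n$th power of its radius.
Hence, for fixed $s,q>0$,
\begin{equation}\label{eq:count}
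\frac1n\log\frac{|B(s)|}{|B(q)|}\longrightarrow\frac12\log\frac sq .
\end{equation}

\subsection{The Minimum-Hash Quantizer}\label{sec:quantizer}

Let $a_1,\dots,a_n$ and $U_1,\dots,U_K$ be uniform on $[0,1)$,
independent of each other and of the sources. They are known to all
terminals and will be fixed at the end of the proof. Define
\[
h(v)=\sum_{t=1}^n a_t\,(nv_t)\bmod 1,\qquad v\in G .
\]
The map $h$ is additive modulo $1$. For $v\ne0$ the value $h(v)$ is
uniform on $[0,1)$, because some $nv_t$ is a nonzero integer.

Fix $q_1,\dots,q_K>0$ and write $B_i=B(q_i)$. Encoder $i$ gives each
$e\in B_i$ the label
\[
T_i(e)=\bigl(h([c_iX_i^n]+e)+U_i\bigr)\bmod 1 .
\]
Let $E_i$ be the element of $B_i$ with the smallest label, with ties
broken lexicographically. The quantized source and its label are
\[
Y_i=[c_iX_i^n]+E_i,\qquad T_i=T_i(E_i)=(h(Y_i)+U_i)\bmod 1 .
\]

We compare $E=(E_1,\dots,E_K)$ with a tuple
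$\tilde E=(\tilde E_1,\dots,\tilde E_K)$ that is uniform on
$B_1\times\dots\times B_K$ and independent of everything else.

\begin{lemma}\label{lem:hash}
Let $\lambda>0$.
\begin{itemize}
\item[(a)] $\Pr(T_i\ge\lambda/|B_i|)\le1/\lambda$ for each $i$.
\item[(b)] For each $e\in B_1\times\dots\times B_K$, let $F(e)$ be
an event determined by the sources and $h$. Then
\[
\Pr(F(E))\le K/\lambda+\lambda^K\Pr(F(\tilde E)).
\]
In particular, if $\Pr(F(\tilde E))\to0$ as $n\to\infty$, then
$\Pr(F(E))\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We may assume $\lambda<|B_i|$. Condition on the sources. Because
of $U_i$, each label $T_i(e)$ is uniform and independent of $h$. For
$e'\ne e$, the difference $T_i(e')-T_i(e)$ equals $h(e'-e)$ modulo
$1$, so it is uniform and determined by $h$. The labels are
therefore pairwise independent. The number of labels below
$\lambda/|B_i|$ has mean $\lambda$ and variance at most $\lambda$.
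By Chebyshev's inequality it is zero with probability at most
$1/\lambda$.

(b) By (a), outside an event of probability at most $K/\lambda$ we
have $T_i<\lambda/|B_i|$ for all $i$. If $F(E)$ also occurs, then
for some $e=(e_1,\dots,e_K)$,
\[
F(e)\text{ occurs and }T_i(e_i)<\lambda/|B_i|\text{ for all }i .
\]
Fix $e$. Given the sources and $h$, the labels
$T_1(e_1),\dots,T_K(e_K)$ are independent and uniform, since the
$U_i$ are. A union bound over $e$ gives
\[
\Pr(F(E))\le\frac K\lambda+\sum_e\Pr(F(e))\prod_{i=1}^K\frac{\lambda}{|B_i|}
=\frac K\lambda+\lambda^K\Pr(F(\tilde E)).
\]
For the last assertion, let $n\to\infty$ and then $\lambda\to\infty$.
\end{proof}

Let $Q_i\sim\mathcal N(0,q_i)$ be independent of each other and of
the sources. The next lemma lets us bound powers as though $Y_i$
were the output of the test channel $c_iX_i+Q_i$.

\begin{lemma}\label{lem:power}
For every linear form $L$ on $\R^{2K}$ and every $\epsilon>0$,
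w.h.p.
\[
\bigl\|L\bigl((X_i^n)_i,(Y_i)_i\bigr)\bigr\|^2\le
\E\Bigl[L\bigl((X_i)_i,(c_iX_i+Q_i)_i\bigr)^2\Bigr]+\epsilon .
\]
\end{lemma}

\begin{proof}
Write the form on the right as $W+\sum_i\beta_iQ_i$, where $W$ is a
linear combination of the sources. Its second moment is
$\E W^2+\sum_i\beta_i^2q_i$. The vector on the left is
$W^n+\sum_i\beta_iE_i$, up to a rounding error of norm $O(1/n)$. By
Lemma \ref{lem:hash}(b), it is enough to show that for every
$\epsilon>0$, w.h.p.
\[
\Bigl\|W^n+\sum_i\beta_i\tilde E_i\Bigr\|^2\le
\E W^2+\sum_i\beta_i^2q_i+\epsilon .
\]
Expand the square. We have $\|\tilde E_i\|^2\le q_i$ always, and
$\|W^n\|^2\to\E W^2$ in probability. Since $B_i$ is invariant under
sign changes and permutations of coordinates, the coordinates of
$\tilde E_i$ are centered and uncorrelated, with variance at most
$q_i$. Thus $\E\langle S,\tilde E_i\rangle^2\le q_i\,\E\|S\|^2/n$
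for any random vector $S$ independent of $\tilde E_i$. So all the
cross terms tend to $0$ in probability.
\end{proof}

\section{Distributed source coding for two sources}\label{sec:two}

\subsection{Problem Statement and Main Result}

\begin{defi}
A tuple $(R_1,\dots,R_K,D)$ of nonnegative numbers is achievable if
the following holds for every $\epsilon>0$ and all sufficiently
large $n$. There are deterministic encoders, the $i$th of which maps
$X_i^n$ to one of at most $2^{n(R_i+\epsilon)}$ messages, and a
deterministic decoder that maps the $K$ messages to a vector
$\hat Z\in\R^n$ with $\E\|Z^n-\hat Z\|^2\le D+\epsilon$.
\end{defi}

\begin{thm}[Krithivasan and Pradhan {\cite[Theorem 3.1]{kp}}]
\label{thm:two}
Let $Z=c_1X_1+c_2X_2$ have variance $\sigma_Z^2$. A nonnegative
tuple $(R_1,R_2,D)$ is achievable whenever
\[
\sigma_Z^2\left(2^{-2R_1}+2^{-2R_2}\right)\le D .
\]
\end{thm}

In the normalization of \cite{kp}, the sources have unit variance
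and correlation $\rho$, and $(c_1,c_2)=(1,-c)$. Then
$\sigma_Z^2=1+c^2-2\rho c$.

\subsection{The Coding Scheme}\label{sec:scheme}

We describe how a set $A$ of encoders conveys the sum
$Y_A=\sum_{i\in A}Y_i$ to a decoder that expects it to lie in a ball
$C+B(s)$, where $C\in G$ and $s\ge\max_{i\in A}q_i$ is a constant.
Theorem \ref{thm:two} needs only $A=\{1,2\}$ and $C=0$. The general
case is no harder and is used in Section \ref{sec:K}. Put
$N=n|B(s)|$.

\emph{Encoder:} Encoder $i\in A$ sends the integer
\[
M_i=\bigl\lfloor N\min\{T_i,\;n/|B_i|\}\bigr\rfloor .
\]
The message set has at most $1+n^2|B(s)|/|B_i|$ elements. By
(\ref{eq:count}), the rate is at most
\begin{equation}\label{eq:rate}
\frac12\log\frac{s}{q_i}+o(1).
\end{equation}

\emph{Decoder:} The decoder returns the lexicographically first
$v\in C+B(s)$ such that
\begin{equation}\label{eq:test}
\Bigl(h(v)+\sum_{i\in A}\bigl(U_i-M_i/N\bigr)\Bigr)\bmod1\;<\;K/N .
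\end{equation}
If there is no such $v$, it returns $C$.

\begin{lemma}\label{lem:decode}
Let $C$ be a function of the sources and of $Y_1,\dots,Y_K$. If
$Y_A\in C+B(s)$ w.h.p., then the decoder returns $Y_A$ w.h.p.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:hash}(a) with $\lambda=n$, w.h.p.\
$M_i=\lfloor NT_i\rfloor$ for all $i\in A$. Since $h$ is additive,
the left side of (\ref{eq:test}) at $v=Y_A$ is
$\sum_{i\in A}(T_i-M_i/N)\bmod1$. So $Y_A$ passes the test w.h.p.

If another point of $C+B(s)$ passes as well, then
\begin{equation}\label{eq:collision}
\text{some }v\in C+B(s),\ v\ne Y_A,\text{ has }h(v-Y_A)
\text{ within }K/N\text{ of an integer.}
\end{equation}
Let $F(e)$ be the event (\ref{eq:collision}) with each $Y_i$
replaced by $[c_iX_i^n]+e_i$, both in $Y_A$ and in $C$. Once $e$ and
the sources are fixed, these two vectors are constants, and each
$h(v-Y_A)$ is uniform. Hence
\[
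\Pr(F(e))\le|B(s)|\cdot 2K/N=2K/n\qquad\text{for every }e .
\]
By Lemma \ref{lem:hash}(b), the event (\ref{eq:collision}), which is
$F(E)$, has probability tending to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
If $D\ge\sigma_Z^2$, take $\hat Z=0$. Otherwise
$\delta=2^{-2R_1}+2^{-2R_2}$ is less than $1$. Set
\[
s_0=\frac{\sigma_Z^2}{1-\delta},\qquad q_i=2^{-2R_i}s_0,
\]
so that $q_1+q_2=\delta s_0$ and $\sigma_Z^2+q_1+q_2=s_0$. Fix
$\epsilon>0$ and run the scheme with $A=\{1,2\}$, $C=0$ and
$s=s_0+\epsilon$. If $\hat Y$ is the point returned, let
$\hat Z=(1-\delta)\hat Y$. By (\ref{eq:rate}), the rates are at most
$R_i+\frac12\log(1+\epsilon/s_0)+o(1)$.

By Lemma \ref{lem:power}, $Y_1+Y_2\in B(s)$ w.h.p. By Lemma
\ref{lem:decode}, $\hat Y=Y_1+Y_2$ w.h.p. Applying Lemma
\ref{lem:power} again, we find that $\Delta=\|Z^n-\hat Z\|^2$
satisfies, w.h.p.,
\begin{align*}
\Delta&\le\E\bigl(Z-(1-\delta)(Z+Q_1+Q_2)\bigr)^2+\epsilon\\
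&=\delta^2\sigma_Z^2+(1-\delta)^2\delta s_0+\epsilon
=\delta\sigma_Z^2+\epsilon\le D+\epsilon .
\end{align*}

It remains to take expectations. The norm of $\hat Z$ is bounded by
a constant even when decoding fails, and $\E\|Z^n\|^4\le\E Z^4$ by
convexity. So $\E\Delta^2$ is bounded in $n$, and the
Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:mean}
\E\Delta\le D+\epsilon+\sqrt{\E\Delta^2\,\Pr(\Delta>D+\epsilon)}
=D+\epsilon+o(1).
\end{equation}
For each $n$, some value of $(a_1,\dots,a_n,U_1,U_2)$ gives an
expected distortion no larger than this average. Fixing that value
makes the code deterministic and leaves the message sets unchanged.
Since $\epsilon$ is arbitrary, the theorem follows.
\end{proof}

\subsection{Intuition about the Coding Scheme}

Write the labels in binary. To identify a point of $B(s)$, the
decoder needs about the first $\log|B(s)|$ digits of its hash. By
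additivity, it is enough to know each label $T_i$ to this precision.
But $T_i$ is the least of $|B_i|$ labels, so about $\log|B_i|$ of
its leading digits are zero and need not be sent. The remaining
digits number about $\frac n2\log(s/q_i)$.

The sets of grid points whose hash lies in a short arc around $0$,
known as Bohr sets, take the place of the lattices of \cite{kp}. An
arc of length about $1/|B_i|$ corresponds to a fine lattice, and an
arc of length about $1/|B(s)|$ to the coarse lattice. These sets are
nested because the arcs are. They need not be closed under addition,
but adding $K$ points widens the arc by at most a factor of $K$,
which does not affect the rate.

\section{Distributed source coding for $K$ sources}\label{sec:K}

\subsection{Reconstructing a linear function from partial sums}

In the general bound, the encoders are divided into groups. The sums
of the groups are decoded in turn, and each serves as side
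information for the later ones.

Let $(A_1,\dots,A_m)$ be an ordered partition of $\{1,\dots,K\}$,
and let $q_i$ and $Q_i$ be as in Section \ref{sec:quantizer}. Put
\[
Z_{A_j}=\sum_{i\in A_j}c_iX_i,\qquad
q_{A_j}=\sum_{i\in A_j}q_i,\qquad
V_j=Z_{A_j}+\sum_{i\in A_j}Q_i .
\]
All these variables are jointly Gaussian, so there are linear forms
$f_j$ and $f$, with $f_1=0$, such that
\begin{align*}
f_j(V_1,\dots,V_{j-1})&=\E(Z_{A_j}\mid V_1,\dots,V_{j-1}),\\
f(V_1,\dots,V_m)&=\E(Z\mid V_1,\dots,V_m).
\end{align*}
Let $\sigma_j^2=\E\bigl(Z_{A_j}-f_j(V_1,\dots,V_{j-1})\bigr)^2$. In
\cite{kp} the ordered partition is written $(\Theta,\pi_\Theta)$,
and $\sigma_j^2$ is written $\sigma^2_\Theta(A_j)$.

\begin{thm}[Krithivasan and Pradhan {\cite[Theorem 4.1]{kp}}]
\label{thm:K}
Consider the tuples $(R_1,\dots,R_K,D)$ that satisfy, for some
ordered partition and some $q_1,\dots,q_K>0$,
\begin{align*}
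R_i&\ge\frac12\log\frac{\sigma_j^2+q_{A_j}}{q_i}
\qquad(1\le j\le m,\ i\in A_j),\\
D&\ge\E\bigl(Z-f(V_1,\dots,V_m)\bigr)^2 .
\end{align*}
Every point in the closed convex hull of these tuples is achievable.
\end{thm}

\begin{proof}
The achievable set is closed by definition and convex by time
sharing. So we may fix the partition and the $q_i$. The noises in
group $A_j$ are independent of the sources and of
$V_1,\dots,V_{j-1}$, which gives
\[
s_j:=\sigma_j^2+q_{A_j}=\E\bigl(V_j-f_j(V_1,\dots,V_{j-1})\bigr)^2 .
\]
Fix $\epsilon>0$. Group $A_j$ encodes as in Section
\ref{sec:scheme} with $s=s_j+\epsilon$. By (\ref{eq:rate}), the rate
of $i\in A_j$ is at most $R_i+\frac12\log(1+\epsilon/s_j)+o(1)$. For
$j=1,\dots,m$ in turn, the decoder finds $\hat Y_j$ from the
messages of $A_j$, using the center
$[f_j(\hat Y_1,\dots,\hat Y_{j-1})]$. It outputs
$\hat Z=f(\hat Y_1,\dots,\hat Y_m)$.

Let $C_j=[f_j(Y_{A_1},\dots,Y_{A_{j-1}})]$ be the center computed
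from the true sums. By Lemma \ref{lem:power}, w.h.p.
\[
\|Y_{A_j}-f_j(Y_{A_1},\dots,Y_{A_{j-1}})\|^2\le s_j+\epsilon/2 .
\]
Rounding moves the center by at most $1/n$, so
$Y_{A_j}\in C_j+B(s_j+\epsilon)$ w.h.p. By Lemma \ref{lem:decode},
w.h.p.\ the search centered at $C_j$ returns $Y_{A_j}$ for every
$j$. On this event, induction on $j$ shows that the decoder uses
exactly the centers $C_j$ and obtains $\hat Y_j=Y_{A_j}$. Lemma
\ref{lem:power} then gives $\|Z^n-\hat Z\|^2\le D+\epsilon$ w.h.p.

Whether or not decoding succeeds,
\[
\|\hat Y_j\|\le\|f_j(\hat Y_1,\dots,\hat Y_{j-1})\|+1+\sqrt{s_j+\epsilon}.
\]
By induction, $\|\hat Z\|$ is bounded by a constant independent of
$n$. Therefore (\ref{eq:mean}) holds. Fix the $a_t$ and $U_i$ as in
the proof of Theorem \ref{thm:two}. Since $\epsilon$ is arbitrary,
the tuple is achievable.
\end{proof}

\subsection{Special Cases and Variants}

\emph{One group.} For $m=1$, the choice of the $q_i$ in the proof of
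Theorem \ref{thm:two}, now with $\delta=\sum_i2^{-2R_i}$, gives the
region $\sigma_Z^2\sum_{i=1}^K2^{-2R_i}\le D$.

\emph{Two singletons.} Take unit-variance sources and $Z=X_1-cX_2$
with $c\ne0$. Use the partition $(\{1\},\{2\})$ and the noise
variances $(q_1,c^2q_2)$. The rates are
\[
R_1=\frac12\log\frac{1+q_1}{q_1},\qquad
R_2=\frac12\log\frac{(1+q_1)(1+q_2)-\rho^2}{q_2(1+q_1)} .
\]
As observed in \cite{kp}, time sharing with the opposite order gives
the Berger--Tung based region of \cite[Theorem 3.2]{kp}.

\emph{Side information.} Suppose that $K=2$ and that the decoder
observes a further jointly Gaussian variable $X_0$. Put
$Z_0=\E(Z\mid X_0)$ and $\sigma_\eta^2=\E(Z-Z_0)^2$. The three
lemmas and their proofs are unchanged if $X_0$ is counted as a
source without an encoder. Repeat the proof of Theorem
\ref{thm:two} with $\sigma_\eta^2$ in place of $\sigma_Z^2$, with
center $C=[Z_0^n]$, and with
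$\hat Z=Z_0^n+(1-\delta)(\hat Y-Z_0^n)$. The bounded vector is now
$\hat Z-Z_0^n$. This gives the region
$\sigma_\eta^2(2^{-2R_1}+2^{-2R_2})\le D$ of
\cite[Section 4.1]{kp}.

\section{Comparison of the Proofs}\label{sec:compare}

The closest earlier proof is the scheme of \cite{kp} supplied with
the lattices of \cite{oe}. Besides the dithering lemma and the
arithmetic modulo a lattice, it has the following four parts.

\begin{enumerate}
\item An ensemble of nested lattices is built from subcodes of a
linear code over a prime field, with parameters that grow with $n$.
Here the whole code is specified by $n+K$ uniform numbers.

\item The fine lattices are shown to have normalized second moment
tending to $1/(2\pi e)$. This requires a covering estimate, which
must then be turned into a bound on the mean-square error. Here only
the covering estimate remains, as Lemma \ref{lem:hash}(a), because
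$E_i$ lies in $B_i$ by definition.

\item A dither that is uniform on the Voronoi cell of such a lattice
is shown to have a norm that rarely exceeds its typical value, and
the same is shown for its mixtures with other noise
\cite[Theorem 3]{oe}. Here there are no Voronoi cells. Lemma
\ref{lem:hash}(b) reduces the question to independent points of
balls.

\item The coarse lattice is shown to be good for nearest-neighbor
decoding against all such noise. Here the decoder searches a finite
ball, and the union bound is the single line
$|B(s)|\cdot2K/N=2K/n$. The finite search also bounds the output, so
decoding failures are handled by (\ref{eq:mean}).
\end{enumerate}

In the route through finite alphabets \cite{kpgroup,lim,sp,pastore},
one needs a Markov lemma for linear codes and the convergence of
information measures under discretization. Lemma \ref{lem:hash}(b)
replaces the first, and the volume ratio (\ref{eq:count}) replaces
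the second.

The earlier methods give more than these two theorems. The lattice
proofs show that the codes can be taken to be lattice codes, and the
finite-alphabet route treats general test channels and distortion
measures. Neither feature is part of Theorems \ref{thm:two} and
\ref{thm:K}, and we claim neither here.

\section{Conclusion}\label{sec:conclusion}

We have proved the inner bounds of Krithivasan and Pradhan, for two
sources and for $K$ sources, from one random linear hash. The proof
uses two properties of the hash: it is additive, and its value at
each nonzero point is uniform. Additivity lets the decoder compute
the hash of a sum from the messages. Uniformity gives each encoder a
small label and lets the decoder identify the sum from its hash.

\begin{thebibliography}{99}

\bibitem{sw} D.~Slepian and J.~K. Wolf, ``Noiseless coding of
correlated information sources,'' {\em IEEE Trans. Inform. Theory},
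vol.~19, pp.~471--480, 1973.

\bibitem{berger} T.~Berger, ``Multiterminal source coding,''
lectures at the CISM Summer School on the Information Theory
Approach to Communications, 1977.

\bibitem{tung} S.-Y. Tung, {\em Multiterminal Source Coding}. PhD
thesis, Cornell University, 1978.

\bibitem{km} J.~K\"orner and K.~Marton, ``How to encode the
modulo-two sum of binary sources,'' {\em IEEE Trans. Inform.
Theory}, vol.~25, pp.~219--221, 1979.

\bibitem{kp} D.~Krithivasan and S.~S. Pradhan, ``Lattices for
distributed source coding: Jointly Gaussian sources and
reconstruction of a linear function,'' arXiv:0707.3461, July 2007.
Theorem and section numbers refer to this version.

\bibitem{wagner} A.~B. Wagner, ``On distributed compression of
linear functions,'' {\em IEEE Trans. Inform. Theory}, vol.~57,
pp.~79--94, 2011.

\bibitem{zf} R.~Zamir and M.~Feder, ``On lattice quantization
noise,'' {\em IEEE Trans. Inform. Theory}, vol.~42, pp.~1152--1159,
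1996.

\bibitem{zse} R.~Zamir, S.~Shamai, and U.~Erez, ``Nested
linear/lattice codes for structured multiterminal binning,'' {\em
IEEE Trans. Inform. Theory}, vol.~48, pp.~1250--1276, 2002.

\bibitem{ez} U.~Erez and R.~Zamir, ``Achieving
$\frac12\log(1+\mathrm{SNR})$ on the AWGN channel with lattice
encoding and decoding,'' {\em IEEE Trans. Inform. Theory}, vol.~50,
pp.~2293--2314, 2004.

\bibitem{elz} U.~Erez, S.~Litsyn, and R.~Zamir, ``Lattices which are
good for (almost) everything,'' {\em IEEE Trans. Inform. Theory},
vol.~51, pp.~3401--3416, 2005.

\bibitem{kpnested} D.~Krithivasan and S.~S. Pradhan, ``A proof of
the existence of good nested lattices,'' Technical Report CSPL-384,
University of Michigan, 2007.

\bibitem{oe} O.~Ordentlich and U.~Erez, ``A simple proof for the
existence of `good' pairs of nested lattices,'' {\em IEEE Trans.
Inform. Theory}, vol.~62, 2016; arXiv:1209.5083.

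\bibitem{ifsc} O.~Ordentlich and U.~Erez, ``Integer-forcing source
coding,'' {\em IEEE Trans. Inform. Theory}, vol.~63, 2017;
arXiv:1308.6552.

\bibitem{kpgroup} D.~Krithivasan and S.~S. Pradhan, ``Distributed
source coding using Abelian group codes,'' arXiv:0808.2659, 2008.

\bibitem{lim} S.~H. Lim, C.~Feng, A.~Pastore, B.~Nazer, and
M.~Gastpar, ``Towards an algebraic network information theory:
Distributed lossy computation of linear functions,'' in {\em Proc.
IEEE Int. Symp. Inform. Theory}, 2019.

\bibitem{sp} F.~Shirani and S.~S. Pradhan, ``Lattices from linear
codes: Source and channel networks,'' arXiv:2202.11238, 2022.

\bibitem{pastore} A.~Pastore, S.~H. Lim, C.~Feng, B.~Nazer, and
M.~Gastpar, ``Distributed lossy computation with structured codes:
From discrete to continuous sources,'' in {\em Proc. IEEE Int. Symp.
Inform. Theory}, pp.~1681--1686, 2023.

\bibitem{loeliger} H.-A. Loeliger, ``Averaging bounds for lattices
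and linear codes,'' {\em IEEE Trans. Inform. Theory}, vol.~43,
pp.~1767--1773, 1997.

\bibitem{cw} J.~L. Carter and M.~N. Wegman, ``Universal classes of
hash functions,'' {\em J. Comput. System Sci.}, vol.~18,
pp.~143--154, 1979.

\bibitem{broder} A.~Z. Broder, ``On the resemblance and containment
of documents,'' in {\em Proc. Compression and Complexity of
Sequences}, pp.~21--29, 1997.

\bibitem{le} C.~T. Li and A.~El~Gamal, ``Strong functional
representation lemma and applications to coding theorems,'' {\em
IEEE Trans. Inform. Theory}, vol.~64, 2018.

\bibitem{la} C.~T. Li and V.~Anantharam, ``A unified framework for
one-shot achievability via the Poisson matching lemma,''
arXiv:1812.03616, 2018.

\end{thebibliography}
\end{document}
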